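\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Order of energy levels for relativistic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $\sqrt{-\Delta+m^2}+V$ in $\R^3$, where $V$ is radial, attractive and superharmonic away from the origin. We prove that its bound states satisfy $E_{n+1,\ell}<E_{n,\ell+1}$ for all quantum numbers and all couplings, the critical one included. This extends the theorem of Baumgartner, Grosse and Martin to the spinless Salpeter equation. The proof combines the extension problem for the square root with an explicit factorization. We also show that, for the Dirac operator with an extended spherical nucleus, the order of the levels with equal principal quantum number and equal total angular momentum is always the one predicted by perturbation theory.
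\end{abstract}

\maketitle

\section{Introduction and statement of results}

The square root of $-\Delta+m^2$ is the simplest kinetic energy that takes relativity into account. It is used in models of heavy atoms \cite{FSW} and, through the spinless Salpeter equation, in the description of relativistic bound states \cite{HLS,LS}. Since this operator is nonlocal, spectral properties that are usually obtained from ordinary differential equations become hard to reach. The order of the energy levels is one of them.

Let $V$ be a radial potential in $\R^3$. We write
$$V(x)=-W(r),\qquad W(r)=\frac{Z(r)}{r},\qquad r=|x|,$$
so that $\Delta V=-Z''/r$ for $r>0$. Denote by $E_{0,\ell}\leq E_{1,\ell}\leq\cdots$ the levels with angular momentum $\ell$. For $-\Delta+V$ and constant $Z$, they depend only on the principal quantum number $N=n+\ell+1$. In \cite{BGM}, B. Baumgartner, H. Grosse and A. Martin proved that the sign of $\Delta V$ decides how this degeneracy is broken. Namely,
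\begin{equation}\label{BGM}
E_{n+1,\ell}\leq E_{n,\ell+1}\quad\hbox{if}~Z~\hbox{is convex},
\end{equation}
and the inequality is reversed if $Z$ is concave. See also \cite{AB,GM}. The convex case describes a nucleus screened by electrons, and it explains why the outer electron of lithium is $2s$ and not $2p$. The concave case describes an extended nucleus, as seen by the muon of a muonic atom.

Grosse, Martin and Stubbe treated screened potentials for two \emph{local} relativistic equations, those of Klein--Gordon \cite{GMS1} and Dirac \cite{GMS2}. For the Dirac equation with an extended nucleus, the order was found by Grosse \cite{Grosse} for perturbations of the Coulomb potential; see the account in \cite[Section~2]{Martin}.

Our main object is the nonlocal operator
\begin{equation}\label{H}
H=\sqrt{-\Delta+m^2}+V,\qquad m>0.
\end{equation}
If $0\leq Z\leq2/\pi$, its quadratic form is nonnegative on $H^{1/2}(\R^3)$ by Kato's inequality, and we take the Friedrichs extension. From now on $E_{n,\ell}$ are the min--max values of $H$ in the sector of angular momentum $\ell$. Those below $m$ are eigenvalues, by comparison with the Coulomb case \cite{Herbst,FSW}. Weak coupling expansions \cite{LOR} and bounds for individual levels \cite{HLS,LS} are available. For related nonlocal operators in a ball, without a potential, the first levels have been ordered in \cite{FFTW,KW}. To our knowledge, the validity of \eqref{BGM} for \eqref{H} has remained open beyond the perturbative regime, even for the Coulomb potential. We prove it for every attractive screened potential.

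\begin{thm}[Level ordering for the Salpeter operator]\label{Thm:main}
Let $Z$ be a convex function on $(0,\infty)$ with $0\leq Z\leq2/\pi$, and let $n,\ell\geq0$ be integers. If $E_{n,\ell+1}<m$, then
$$E_{n+1,\ell}<E_{n,\ell+1}.$$
\end{thm}

The theorem covers the Coulomb, Yukawa, Hulth\'en and Thomas--Fermi potentials. It also covers a point nucleus surrounded by any spherical cloud of opposite and no larger charge. No smoothness is assumed, and the screening length is arbitrary. The range of couplings is optimal, since the form of $H$ is unbounded below when $Z(0^+)>2/\pi$.

For the Coulomb potential we can compare different shells as well.

\begin{thm}[Relativistic hydrogen]\label{Thm:Coulomb}
Let $Z\equiv\kappa\in(0,2/\pi]$. The eigenvalues $E_{n,\ell}$ with $\ell\geq1$ are strictly ordered, first by increasing $N=n+\ell+1$ and then by increasing $\ell$. If $\kappa\leq0.45$, the same holds with $\ell=0$ included, that is,
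$$1s<2s<2p<3s<3p<3d<4s<\cdots.$$
\end{thm}

Our last result removes the perturbative restriction in Grosse's theorem. Fix $j=k-\frac12$, with $k\geq1$ an integer. Let $E^-_n$ and $E^+_n$ be the eigenvalues of the Dirac operator $-i\boldsymbol{\alpha}\cdot\nabla+\boldsymbol{\beta}m+V$ with total angular momentum $j$ whose large component has $n$ nodes and orbital angular momentum $j-\frac12$ and $j+\frac12$, respectively. For a point nucleus $E^-_{n+1}=E^+_n$.

\begin{thm}[Dirac operator with an extended nucleus]\label{Thm:Dirac}
Let $Z\geq0$ be concave and nonconstant on $(0,\infty)$, with $\sup Z<\sqrt3/2$. Then, for every $j$ and every $n\geq0$,
$$E^+_n<E^-_{n+1}.$$
\end{thm}

For instance, $2p_{1/2}$ lies strictly below $2s_{1/2}$ for every extended spherical nucleus of atomic number at most $118$, whatever its radius and charge profile.

It is tempting to deduce Theorem \ref{Thm:main} from the Klein--Gordon case by squaring the equation. This produces the commutator of $V$ with the square root, which is nonlocal and has no sign. The proof in \cite{BGM} does not carry over either, because it factorizes the radial operator through its ground state, and \eqref{H} has no such first order factorization. We use instead the extension problem to bound $H$ by two different Schr\"odinger operators, from below in the sector $\ell+1$ and from above in the sector $\ell$. Between them we insert a pair $AA^*$, $A^*A$. The coefficient of $A$ solves an algebraic equation rather than a Riccati equation. This allows us to estimate pointwise the room left by the convexity of $Z$, and to check that it absorbs the errors in both bounds.

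Section \ref{Sec:extension} contains the two local bounds. The operator $A$ is constructed in Section \ref{Sec:factorization}, and the proof of Theorem \ref{Thm:main} is completed in Section \ref{Sec:main}. Theorems \ref{Thm:Coulomb} and \ref{Thm:Dirac} are proved in Sections \ref{Sec:Coulomb} and \ref{Sec:Dirac}. Functions are real valued, except in the last section. Norms and integrals are taken on $(0,\infty)$, and relations involving derivatives hold almost everywhere.

\section{The extension problem and two local bounds}\label{Sec:extension}

Until the end of Section \ref{Sec:Coulomb}, $Z$ is as in Theorem \ref{Thm:main}. A bounded convex function is nonincreasing, so $Z$ and $W$ are nonincreasing. We set $\kappa=Z(0^+)\leq2/\pi$ and
$$k=\ell+1,\qquad c=k+\tfrac12.$$
Let $L_k=-\partial_r^2+k(k-1)r^{-2}$, with form domain $H^1_0=H^1_0(0,\infty)$, and let $\omega_k=(L_k+m^2)^{1/2}$. In the sectors $\ell$ and $\ell+1$ the operator $H$ acts as $\omega_k-W$ and $\omega_{k+1}-W$, respectively.

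The operator $\omega_k$ is the Dirichlet-to-Neumann map of the equation $F_{yy}=(L_k+m^2)F$, $y>0$. See \cite{CS}, and \cite{ST}, \cite[Theorem~1.1]{RS} for general self-adjoint operators. We need the variational form of this fact. If $F\in H^1((0,\infty);L^2)\cap L^2((0,\infty);H^1_0)$, then $f=F(\cdot,0)\in\Dom(\omega_k^{1/2})$ and
\begin{equation}\label{extension}
\|\omega_k^{1/2}f\|^2\leq\iint\Big[F_y^2+F_r^2+\Big(\frac{k(k-1)}{r^2}+m^2\Big)F^2\Big]\,dr\,dy.
\end{equation}
Indeed, the difference of the two sides is $\int\|F_y+\omega_kF\|^2\,dy$. Equality holds for $F=e^{-y\omega_k}f$.

Take the case of equality with $k+1$ in place of $k$. Apply Hardy's inequality in $r$, and then the inequality $\int(F_y^2+\mu^2F^2)\,dy\geq\mu F(r,0)^2$ for each $r$. Since $k(k+1)+\frac14=c^2$, we get
\begin{equation}\label{Hardy}
\|\omega_{k+1}^{1/2}f\|^2\geq\int\sqrt{m^2+c^2r^{-2}}\,f^2.
\end{equation}
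By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sqrt{\mu^2+c^2r^{-2}}-\kappa r^{-1}\geq\mu\sqrt{1-\kappa^2/c^2},\qquad\mu>0.
\end{equation}
In particular, $E_{0,\ell+1}>0$.

We are going to count the levels below a given energy $E\in(0,m)$. A dilation replaces $E$, $m$ and $Z(r)$ by $1$, $m/E$ and $Z(r/E)$, and it preserves our hypotheses. Hence we assume that
$$E=1,\qquad t:=m^2-1>0.$$
Consider the quadratic forms
$$q_k[f]=\|\omega_k^{1/2}f\|^2-\int(1+W)f^2,\qquad
s_k[P;g]=\int\Big[g'^2+\Big(\frac{k(k-1)}{r^2}+t-P\Big)g^2\Big],$$
where $P$ is locally bounded. Let $\D$ be the space of Lipschitz functions with compact support in $(0,\infty)$. We denote by $\ind s_k[P]$ the supremum of the dimensions of the subspaces of $\D$ on which $s_k[P;\cdot]$ is negative definite. When the form is continuous on $H^1_0$, the same number is obtained with $H^1_0$ in place of $\D$, by density.

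\begin{lem}[Lower bound]\label{Lem:lower}
Let
$$\Omega=\sqrt{1+c^2r^{-2}},\qquad U_+=2W+\frac{2W^2}{1+\Omega-W}.$$
If $0\neq f\in\Dom(\omega_{k+1}^{1/2})$ and $g=2(\omega_{k+1}+1)^{-1}f$, then $g\in H^1_0$ and
$$q_{k+1}[f]>\tfrac12s_{k+1}[U_+;g].$$
\end{lem}

\begin{proof}
Write $\omega=\omega_{k+1}$. We have $g\in\Dom(\omega)=H^1_0$. The function $h=f-g=(\omega-1)(\omega+1)^{-1}f$ is not zero, because $\omega\geq m>1$. By the spectral theorem,
$$\langle f,(\omega-1)f\rangle=\tfrac12\langle g,(\omega^2-1)g\rangle+\langle h,(\omega+1)h\rangle$$
in the sense of forms. Therefore
\begin{equation}\label{split}
q_{k+1}[f]=\tfrac12s_{k+1}[2W;g]-2\int Wgh+\langle h,(\omega+1-W)h\rangle.
\end{equation}
By \eqref{Hardy} and $m>1$, the last term is strictly larger than $\int(1+\Omega-W)h^2$. The weight is positive by \eqref{CS}. We conclude by minimizing pointwise in $h$.
\end{proof}

\begin{rem}\label{Rem:discrete}
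Since $r(1+\Omega-W)\geq c-\kappa$, we have $0\leq U_+\leq C/r$. Thus $s_{k+1}[U_+;\cdot]$ is continuous on $H^1_0$ and, as $t>0$, it has finite index. The energy $E\in(0,m)$ was arbitrary. So Lemma \ref{Lem:lower} shows directly that the spectrum of $\omega_{k+1}-W$ below $m$ is discrete.
\end{rem}

\begin{lem}[Upper bound]\label{Lem:upper}
Let $\lambda\geq1$ be locally Lipschitz on $(0,\infty)$. Then, for all $g\in\D$,
$$q_k\big[\sqrt{2\lambda}\,g\big]\leq s_k\Big[2\lambda W-(\lambda-1)^2-\frac{\lambda'^2}{4\lambda^2};g\Big].$$
\end{lem}

\begin{proof}
We apply \eqref{extension} to $F=g(r)v(r,y)$, where $v=\sqrt{2\lambda(r)}\,e^{-\lambda(r)y}$. Since $v_r=\lambda'(\frac1{2\lambda}-y)v$, we have
$$\int v^2\,dy=1,\qquad\int vv_r\,dy=0,\qquad\int v_y^2\,dy=\lambda^2,\qquad\int v_r^2\,dy=\frac{\lambda'^2}{4\lambda^2}.$$
It remains to note that $m^2+\lambda^2-2\lambda(1+W)=t-2\lambda W+(\lambda-1)^2$.
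\end{proof}

\section{An explicit factorization}\label{Sec:factorization}

We begin by choosing $\lambda$. Let
$$b=\sqrt{k/2},\qquad Y(r)=r+Z(r).$$
The function $Y$ is convex and unbounded, and $Y(0^+)\leq2/\pi<b$. Hence there is a unique $r_0\in(0,b]$ with $Y(r_0)=b$. Moreover, $Y\leq b$ on $(0,r_0]$, while $Y\geq b$ and $Y'>0$ on $(r_0,\infty)$. Set
$$Z_0=Z(r_0),\qquad W_0=W(r_0),\qquad\lambda_0=1+W_0=b/r_0,$$
and define
$$\lambda=\min\{1+W,\lambda_0\},\qquad U=2\lambda W-(\lambda-1)^2,\qquad S=rU.$$
Observe that
$$S(r)=\max_{1\leq\mu\leq\lambda_0}\big[2\mu Z(r)-(\mu-1)^2r\big].$$
Thus $S$ is convex, nonnegative and nonincreasing. Explicitly,
\begin{equation}\label{S}
S=2\lambda_0Z-W_0^2r\quad\hbox{on}~(0,r_0],\qquad S=2Z+\frac{Z^2}{r}=\frac{Y^2}{r}-r\quad\hbox{on}~[r_0,\infty).
\end{equation}
So $U$ is the Klein--Gordon potential $2W+W^2$, made less singular near the origin.

\begin{lem}\label{Lem:elementary}
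On $(0,r_0]$ we have
\begin{equation}\label{inner}
rU_+\leq2Z+\frac{2Z^2}{2r+c-b},\qquad r^2U_+\leq\frac k2,\qquad r^2U\leq\frac k2.
\end{equation}
On $[r_0,\infty)$ we have
\begin{equation}\label{outer}
U_+\leq U+\frac{W^2}{2k}.
\end{equation}
\end{lem}

\begin{proof}
Note that $c\geq2b$. If $r\leq r_0$, then $r(1+\Omega-W)\geq r+c-Z\geq2r+c-b$, which gives the first inequality. Both $r^2U_+$ and $r^2U$ are then at most $2rZ+Z^2\leq Y^2\leq k/2$.

Next, \eqref{CS} gives $\Omega-W\geq1-\kappa^2/c^2\geq1-1/c$. Hence $2/(1+\Omega-W)\leq1+1/(2k)$, and \eqref{outer} follows.
\end{proof}

For the rest of this section and in the next one we assume that $\ind s_{k+1}[U_+]\geq1$. By Hardy's inequality, $U_+>c^2r^{-2}+t$ at some point. By Lemma \ref{Lem:elementary}, this point lies in $(r_0,\infty)$ and satisfies $U>k^2r^{-2}+t$. The function $U-k^2r^{-2}$ is negative on $(0,r_0]$ and tends to zero at infinity. Therefore
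$$\Lambda:=\max_{r>0}\Big(U(r)-\frac{k^2}{r^2}\Big)>t$$
is attained at some $r_*>r_0$. We fix one such point and define
\begin{equation}\label{Theta}
\Theta(r)=\sgn(r-r_*)\sqrt{\frac{k^2}{r^2}+\Lambda-U(r)},\qquad w=\Theta+\frac kr,\qquad z=-w'.
\end{equation}
The following lemma is the main estimate.

\begin{lem}\label{Lem:z}
The function $w$ is locally Lipschitz and bounded, $w\geq\sqrt\Lambda$, and $z\geq0$. Moreover,
\begin{align}
z&\geq\frac{r^2W'^2}{2k}\geq\frac{W^2}{2k}&&\hbox{on}~(r_0,\infty),\label{z outer}\\
z&\geq\frac1c\Big(|Z'|-\frac{3\lambda_0Z^2}{4k^2}\Big)&&\hbox{on}~(0,r_0).\label{z inner}
\end{align}
\end{lem}

\begin{proof}
Let $G(r)=k^2/r+\Lambda r$ and $\varphi=G-S=r\Theta^2\geq0$. Since $G$ is smooth and $S$ is convex,
$$0\leq\varphi(r+h)\leq\varphi(r)+\varphi'(r)h+Ch^2$$
for small $|h|$, locally uniformly in $r$. Choosing $h=\pm\varepsilon\sqrt{\varphi(r)}$, with $\varepsilon$ small and fixed, we find that $|\varphi'|\leq C'\sqrt\varphi$ on compact intervals. Hence $\sqrt\varphi$ is locally Lipschitz. As $\varphi(r_*)=0$, so are $\Theta$ and $w$.

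We have $w>0$. This is clear for $r\geq r_*$. For $r<r_*$ it follows from $U(r)\geq U(r_*)>\Lambda$, which gives $|\Theta|<k/r$.

Almost everywhere on the set $\{\Theta=0\}\subset(r_0,\infty)$ we have $\Theta'=0$, that is, $z=k/r^2$. By convexity,
\begin{equation}\label{J}
Z\leq r^2|W'|=Z-rZ'\leq\kappa.
\end{equation}
So \eqref{z outer} holds on that set.

Now fix a point $r$ of differentiability with $\Theta(r)\neq0$. Write $w=w(r)$ and $\rho=k/w\neq r$. Consider the affine function
$$T(x)=2kw+(\Lambda-w^2)x=G(x)-\frac{(k-wx)^2}{x}.$$
It satisfies $T(r)=S(r)$ and $T(\rho)=G(\rho)\geq S(\rho)$. By differentiating the identity $S=2kw+(\Lambda-w^2)r$, we obtain
\begin{equation}\label{z identity}
2(k-rw)z=\Lambda-w^2-S'.
\end{equation}
Multiply by $\rho-r$ and use that $k-rw=k(\rho-r)/\rho$. The result is
\begin{equation}\label{tangent}
\begin{aligned}
\frac{2k(\rho-r)^2}{\rho}\,z(r)&=T(\rho)-S(r)-S'(r)(\rho-r)\\
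&\geq S(\rho)-S(r)-S'(r)(\rho-r)\geq0.
\end{aligned}
\end{equation}
Thus $z\geq0$, and $w$ decreases to its limit $\sqrt\Lambda$ at infinity.

Suppose that $r>r_0$. Then $\rho\geq k/w(r_0)>r_0$, because $\Theta(r_0)<0$. The tangent line to $Y$ at $r$ is $x\mapsto J+Y'(r)x$, where $J=r^2|W'(r)|$. It lies below $Y$, and it is nonnegative for $x>0$. By \eqref{S}, on $[r_0,\infty)$ the function $S$ lies above
$$\widetilde S(x)=\frac{(J+Y'(r)x)^2}{x}-x,$$
and the two are tangent at $r$. Since $\widetilde S$ is $J^2/x$ plus an affine function,
$$S(\rho)-S(r)-S'(r)(\rho-r)\geq J^2\Big(\frac1\rho-\frac1r+\frac{\rho-r}{r^2}\Big)=\frac{J^2(\rho-r)^2}{r^2\rho}.$$
Together with \eqref{tangent} and \eqref{J}, this proves \eqref{z outer}.

Suppose finally that $r<r_0$. By \eqref{inner},
$$k\geq k-rw=r|\Theta|\geq\sqrt{k^2-k/2}\geq k/\sqrt2.$$
Hence $2\lambda_0Z\geq S\geq w(2k-rw)\geq(1+2^{-1/2})kw$. It follows that
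$$w^2\leq\frac{3\lambda_0^2Z^2}{2k^2}.$$
In particular, $w$ is bounded. From \eqref{z identity} and \eqref{S} we get $2kz\geq2\lambda_0|Z'|-w^2$, so
$$z\geq\frac{\lambda_0}{k}\Big(|Z'|-\frac{3\lambda_0Z^2}{4k^2}\Big).$$
This implies \eqref{z inner}, because $z\geq0$ and $\lambda_0/k\geq1/c$.
\end{proof}

The additional level in the sector $\ell$ comes from the commutation of two first order factors, as in \cite{BGM}; see \cite{Deift} for the general principle.

\begin{prop}\label{Prop:index}
We have $\ind s_k[U-z]\geq\ind s_{k+1}[U+z]+1$.
\end{prop}

\begin{proof}
Let $Au=u'+\Theta u$, with domain $H^1_0$. Since $w$ is bounded and
$$\|u'-ku/r\|^2=\|u'\|^2+k(k-1)\|u/r\|^2,$$
the graph norm of $A$ is equivalent to the norm of $H^1_0$. In particular $A$ is closed. By \eqref{Theta},
$$\Theta^2\mp\Theta'=\frac{k(k\mp1)}{r^2}+\Lambda-U\pm z.$$
Therefore, for $u,g\in\D$,
$$s_k[U-z;u]=\|Au\|^2-(\Lambda-t)\|u\|^2,\qquad s_{k+1}[U+z;g]=\|A^*g\|^2-(\Lambda-t)\|g\|^2.$$

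The kernel of $A$ is spanned by $\psi(r)=r^k\exp(-\int_0^rw)$, which belongs to $H^1_0$ by Lemma \ref{Lem:z}. The kernel of $A^*$ is trivial, because $1/\psi\notin L^2$. Hence, in the polar decomposition $A^*=I|A^*|$, the operator $I$ is an isometry of $L^2$ onto $\psi^\perp$. Moreover $A=|A^*|I^*$, so $Ig\in H^1_0$ and $\|AIg\|=\|A^*g\|$ for all $g\in\Dom(A^*)$.

Let $X\subset\D$ be a finite dimensional space on which $s_{k+1}[U+z;\cdot]$ is negative definite. Since $\Lambda>t$, the form $\|Au\|^2-(\Lambda-t)\|u\|^2$ is negative definite on $IX\oplus\R\psi\subset H^1_0$. By density, it is negative definite on a subspace of $\D$ of dimension $\dim X+1$.
\end{proof}

\section{Level ordering for the Salpeter operator}\label{Sec:main}

By \eqref{outer} and \eqref{z outer}, $U_+\leq U+z$ on $(r_0,\infty)$. Near the origin this inequality can fail if $Z$ decreases quickly. We correct it by means of the locally Lipschitz function
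$$\sigma=\frac{(Z-Z_0)_+}{c},$$
which is bounded and vanishes on $[r_0,\infty)$.

\begin{lem}\label{Lem:sigma}
On $(0,\infty)$ we have $U_+\leq U+z+\sigma'+2c\sigma/r$.
\end{lem}

\begin{proof}
Only the case $r<r_0$ is left. Write $x=r/r_0$. Then $r\lambda_0=bx$, $\sigma'=-|Z'|/c$, and
$$S-2Z=2W_0Z-rW_0^2=\frac{(2Z-xZ_0)Z_0}{r_0}\geq\frac{(2-x)ZZ_0}{r_0}.$$
Hence \eqref{inner} and \eqref{z inner} give
\begin{equation}\label{defect}
r(U_+-U-z-\sigma')\leq\Gamma Z^2-\frac{2-x}{r_0}\,ZZ_0,\qquad\Gamma:=\frac{2}{2r+c-b}+\frac{3bx}{4ck^2}.
\end{equation}

We estimate $\Gamma$ in two ways. First, since $c-b\geq b\geq r_0$ and $0<x<1$,
$$r_0\Gamma\leq\frac{2}{2x+1}+\frac{3x}{8ck}\leq\Big(2-\frac{4x}{3}\Big)+\frac x4\leq2-x.$$
Secondly, $c-b\geq c/2\geq3/4$ and $b/c\leq1/2$. Thus $\Gamma\leq\frac83+\frac38<\pi$, and so $\Gamma Z\leq2$. The right hand side of \eqref{defect} is therefore at most
$$\Gamma Z(Z-Z_0)\leq2(Z-Z_0)=2c\sigma.\qedhere$$
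\end{proof}

\begin{prop}\label{Prop:gauge}
We have $\ind s_{k+1}[U+z]\geq\ind s_{k+1}[U_+]$.
\end{prop}

\begin{proof}
Let $\chi(r)=\exp(-\int_r^\infty\sigma)$ and $\zeta=1-\chi^2$. Then $\zeta\geq0$, $\zeta=0$ on $[r_0,\infty)$, and
$$\chi''=(\sigma'+\sigma^2)\chi,\qquad\zeta'=-2\sigma\chi^2.$$
Multiplication by $\chi$ is a bijection of $\D$. Put $p=k(k+1)r^{-2}+t-U_+$, and let $g\in\D$. We have $\int((\chi g)')^2=\int(\chi^2g'^2-\chi\chi''g^2)$. By Lemma \ref{Lem:sigma},
$$s_{k+1}[U+z;\chi g]\leq\int\chi^2\Big[g'^2+\Big(p+\frac{2c\sigma}{r}\Big)g^2\Big].$$
After an integration by parts,
\begin{align*}
s_{k+1}[U_+;g]-s_{k+1}[U+z;\chi g]&\geq\int\zeta(g'^2+pg^2)+\int\zeta'\,\frac cr\,g^2\\
&=\int\zeta\Big[\Big(g'-\frac crg\Big)^2+\Big(p-\frac{c(c-1)}{r^2}\Big)g^2\Big].
\end{align*}
On $(0,r_0]$, \eqref{inner} gives $r^2p\geq k^2+k/2>c(c-1)$. So the last integral is nonnegative.
\end{proof}

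\begin{proof}[Proof of Theorem \ref{Thm:main}]
We know that $0<E_{n,\ell+1}<m$, and we normalize this energy to be $1$. By Remark \ref{Rem:discrete}, $q_{k+1}\leq0$ on a space of dimension $n+1$ spanned by eigenfunctions. The map $f\mapsto g$ of Lemma \ref{Lem:lower} is injective, so $\ind s_{k+1}[U_+]\geq n+1$. Propositions \ref{Prop:gauge} and \ref{Prop:index} then yield
$$\ind s_k[U-z]\geq n+2.$$

On $(0,r_0)$ we have $\lambda'=0$ and $z\geq0$. On $(r_0,\infty)$ we have $\lambda=1+W=Y/r$ and $Y^2\geq k/2$, so by \eqref{z outer},
$$\frac{\lambda'^2}{4\lambda^2}=\frac{r^2W'^2}{4Y^2}\leq\frac{r^2W'^2}{2k}\leq z.$$
Lemma \ref{Lem:upper} now shows that $q_k[\sqrt{2\lambda}\,g]\leq s_k[U-z;g]$ for all $g\in\D$. Consequently $q_k$ is negative definite on a space of dimension $n+2$. By the min--max principle, $E_{n+1,\ell}<1$.
\end{proof}

\begin{rem}
The concave half of the theorem of \cite{BGM} has no counterpart for \eqref{H}. Constants are concave, and for them Theorem \ref{Thm:main} gives the opposite strict inequality.
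\end{rem}

\section{The Coulomb potential}\label{Sec:Coulomb}

\begin{proof}[Proof of Theorem \ref{Thm:Coulomb}]
As in \cite{LS}, we use the inequality $\omega_k\leq(\omega_k^2+\mu^2)/(2\mu)$ and the nonrelativistic Coulomb levels to get
$$E_{n,\ell}\leq\min_{\mu>0}\Big(\frac{m^2+\mu^2}{2\mu}-\frac{\mu\kappa^2}{2N^2}\Big)=m\sqrt{1-\kappa^2/N^2}<m.$$
Thus Theorem \ref{Thm:main} orders the levels that have the same $N$.

Assume that $\ell\geq1$ or $\kappa\leq0.45$, and define $\nu>0$ by $E_{n,\ell}=m(1+\kappa^2/\nu^2)^{-1/2}$. To separate the shells it is enough to prove that
\begin{equation}\label{nu}
N-\tfrac12\leq\nu<N.
\end{equation}
The upper bound follows from the estimate above.

For the lower bound we normalize $E_{n,\ell}=1$, so that $t=\kappa^2/\nu^2$. Herbst \cite{Herbst} proved that $H\geq m\tau$, where $\tau=(1-\pi^2\kappa^2/4)^{1/2}$. The identity \eqref{split} also holds with $k$ in place of $k+1$, and its last term is at least $(1+\tau)\|h\|^2$. Hence
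$$q_k[f]\geq\tfrac12s_k\Big[\frac{2\kappa}{r}+\frac{\epsilon}{r^2};g\Big],\qquad\epsilon=\frac{2\kappa^2}{1+\tau}.$$
We always have $\epsilon<1$, and $\epsilon<\frac14$ if $\kappa\leq0.45$. Under our assumption it follows that $(k-\frac12)^2-\epsilon>(k-1)^2$. Therefore
$$k':=\tfrac12+\sqrt{(k-\tfrac12)^2-\epsilon}>k-\tfrac12.$$
The form $s_k[2\kappa/r+\epsilon/r^2;\cdot]$ is that of $-\partial_r^2+k'(k'-1)r^{-2}-2\kappa/r+t$, whose eigenvalues are $t-\kappa^2/(i+k')^2$, $i\geq0$. At least $n+1$ of them are nonpositive. So $\nu\geq n+k'$, and \eqref{nu} is proved.
\end{proof}

\section{The Dirac operator with an extended nucleus}\label{Sec:Dirac}

In this section $Z$ is as in Theorem \ref{Thm:Dirac}. Let $E\in(-m,m)$ and $\phi=E+W$. We combine the large and small radial components $g,f$ into $\xi=g+if$. The radial Dirac equations \cite{Thaller} for $E^\pm_n$ are
$$g'=\mp\frac krg+(m+\phi)f,\qquad f'=(m-\phi)g\pm\frac krf,$$
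or, equivalently,
\begin{equation}\label{Dirac}
\xi'=-i\phi\xi+\Big(im\mp\frac kr\Big)\bar\xi.
\end{equation}
If $\xi=|\xi|e^{-i\vartheta}$, the Pr\"ufer angle $\vartheta$ solves
\begin{equation}\label{Prufer}
\vartheta'=\Phi_\pm(r,\vartheta):=\phi-m\cos2\vartheta\pm\frac kr\sin2\vartheta.
\end{equation}

Let us recall some standard facts from oscillation theory; see \cite{Weidmann}, and \cite{HZ} for the counting of nodes. Set $a=\arcsin(Z(0^+)/k)$ and $\gamma=\arccos(E/m)$. Up to real multiples, \eqref{Dirac} has one solution that is square integrable at $0$, and one that is square integrable at infinity. Their angles $\vartheta^0_\pm$ and $\vartheta^\infty_\pm$ can be normalized by
$$\vartheta^0_-(0^+)=\frac a2,\qquad\vartheta^0_+(0^+)=\frac{a-\pi}{2},\qquad\vartheta^\infty_\pm(\infty)=\frac\gamma2.$$
The function $d_\pm(E)=\vartheta^0_\pm(1)-\vartheta^\infty_\pm(1)$ is continuous and strictly increasing. Since $\Phi_\pm>0$ at the zeros of $g$, the eigenvalue $E^\pm_n$ is characterized by
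\begin{equation}\label{quantization}
d_\pm(E^\pm_n)=n\pi.
\end{equation}
Every $n\geq0$ occurs, because $V$ has an attractive Coulomb tail. Also $E^\pm_n>0$, by comparison with the potential $-(\sup Z)/r$.

\begin{lem}\label{Lem:comparison}
Fix one of the two signs, and let $\vartheta$ be locally absolutely continuous.
\begin{enumerate}[(i)]
\item If $\vartheta'\leq\Phi(r,\vartheta)$ and $\vartheta(0^+)\leq\vartheta^0(0^+)$, then $\vartheta\leq\vartheta^0$. The same is true with all three inequalities reversed.
\item If $\vartheta'\leq\Phi(r,\vartheta)$ and $\vartheta(\infty)=\gamma/2+n\pi$, then $\vartheta\geq\vartheta^\infty+n\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $u=\vartheta-\vartheta^0$ satisfies $u'\leq pu$, where $p(r)$ is the value of $\partial_\vartheta\Phi$ at an intermediate angle. If $u(r_1)>0$, then $u>0$ on $(0,r_1]$, and so $u(0^+)=0$. In that case $rp(r)\to-2k\cos a<0$ as $r\to0$. Hence $u$ is positive and decreasing near $0$, which is impossible. The reversed statement is symmetric.

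For (ii), take $u=\vartheta-\vartheta^\infty-n\pi$. Now $p(r)\to2m\sin\gamma>0$ as $r\to\infty$. If $u(r_1)<0$, then $u$ is negative and decreasing for large $r$, contrary to $u(\infty)=0$.
\end{proof}

For the Coulomb potential the two equations in \eqref{Dirac} are related by a constant linear map, the radial form of the Johnson--Lippmann symmetry \cite{JL}. We let this map depend on $r$ through an algebraic equation, in the manner of \eqref{Theta}.

\begin{proof}[Proof of Theorem \ref{Thm:Dirac}]
Let $E=E^-_{n+1}$ and let $\xi$ be the eigenfunction. Its angle $\vartheta=\vartheta^0_-$ tends to $\gamma/2+(n+1)\pi$ at infinity. Write
$$\beta=\frac kr+im=Me^{i\delta},\qquad0<\delta<\frac\pi2,\qquad R=\sup_{r>0}\frac\phi M.$$
The function $Y=r\phi=Er+Z$ is positive and concave, while $rM=\sqrt{k^2+m^2r^2}$ is strictly convex.

We first claim that $R>1$. Otherwise, $Y$ and $rM$ are separated by an affine function with nonnegative coefficients. Hence $Y\leq k\cos\theta_0+mr\sin\theta_0$ for some $\theta_0\in[0,\pi/2]$. The constant $\vartheta_1=\pi/4-\theta_0/2$ then satisfies $\Phi_-(r,\vartheta_1)\leq0$ and $\vartheta_1\geq a/2$. By Lemma \ref{Lem:comparison}, $\vartheta\leq\pi/4$, a contradiction.

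The limits of $\phi/M$ at $0$ and at infinity are less than $1$. So $R$ is attained at a point $r_*$, which is unique by strict convexity. Define
$$\theta(r)=\delta(r)+\sgn(r_*-r)\arccos\frac{\phi(r)}{RM(r)}.$$
This function is continuous, it is locally Lipschitz away from $r_*$, and
\begin{equation}\label{theta}
Y(r)=R\big(k\cos\theta+mr\sin\theta\big).
\end{equation}

Secondly, $\theta$ is nonincreasing. To see this, fix $r\neq r_*$ and let $T(x)=R(k\cos\theta(r)+mx\sin\theta(r))$. Then $T(r)=Y(r)$ and $T(r_*)\leq Rr_*M(r_*)=Y(r_*)$. By concavity,
$$(Y'(r)-T')(r_*-r)\geq Y(r_*)-T(r_*)\geq0.$$
On the other hand, differentiation of \eqref{theta} gives $Y'-T'=RrM\sin(\delta-\theta)\,\theta'$, and $\sin(\delta-\theta)$ has the sign of $r-r_*$. Thus $\theta'\leq0$. It follows that $\theta$ is locally absolutely continuous on all of $(0,\infty)$. It is not constant, since otherwise $Z$ would be affine and bounded, hence constant.

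Now let
$$\alpha=Re^{-i\theta},\qquad\eta=\alpha\xi+i\bar\xi.$$
Equation \eqref{theta} says that $\phi=\operatorname{Re}(\alpha\beta)$. Using this and $\xi'=-i\phi\xi+\beta\bar\xi$, we find
\begin{equation}\label{eta}
\eta'=(i\bar\beta-i\phi\alpha)\xi+(\alpha\beta-\phi)\bar\xi+\alpha'\xi=-i\phi\eta-\bar\beta\bar\eta-i\theta'\alpha\xi.
\end{equation}
Since $R>1$, the quotient $\eta/(\alpha\xi)$ has positive real part. Hence $\eta=|\eta|e^{-i\widetilde\vartheta}$ for a locally absolutely continuous function $\widetilde\vartheta$ with $|\widetilde\vartheta-\vartheta-\theta|<\pi/2$. By \eqref{eta},
\begin{equation}\label{subsolution}
\widetilde\vartheta'=\Phi_+(r,\widetilde\vartheta)+\theta'\operatorname{Re}\frac{\alpha\xi}{\eta}\leq\Phi_+(r,\widetilde\vartheta).
\end{equation}

It remains to compute the limits of $\widetilde\vartheta$. Both limits of $\theta$ lie in $[0,\pi/2]$, and they satisfy $R\cos\theta(0^+)=\sin a$ and $R\sin\theta(\infty)=\cos\gamma$. Since $\eta/\xi=Re^{-i\theta}+ie^{2i\vartheta}$, we get
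$$\lim_{r\to0^+}\frac\eta\xi=-i\Big(\sqrt{R^2-\sin^2a}-\cos a\Big),\qquad\lim_{r\to\infty}\frac\eta\xi=\sqrt{R^2-\cos^2\gamma}-\sin\gamma.$$
The first limit is a positive multiple of $-i$, and the second one is positive. So $\widetilde\vartheta-\vartheta$ tends to $\pi/2$ at the origin and to $0$ at infinity. In other words, $\widetilde\vartheta-\pi$ has the limits $(a-\pi)/2$ and $\gamma/2+n\pi$. By \eqref{subsolution} and Lemma \ref{Lem:comparison},
$$\vartheta^\infty_+ +n\pi\leq\widetilde\vartheta-\pi\leq\vartheta^0_+.$$
If the two outer functions agreed at $r=1$, they would agree everywhere. Then \eqref{subsolution} would be an equality, and $\theta$ would be constant. Therefore $d_+(E)>n\pi$, and \eqref{quantization} gives $E^+_n<E=E^-_{n+1}$.
\end{proof}

\end{document}
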